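\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathds R}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Fractional Schr\"odinger operators with arbitrary potentials]{Heat kernels and Green functions for fractional Schr\"odinger operators with arbitrary non-negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global two-sided heat kernel and Green function estimates for $-(-\Delta)^{\alpha/2}-V$ on any open set, for any locally bounded $V\ge0$. The constants depend only on $d$ and $\alpha$. The heat kernel bounds have the exact exponential rate and optimal polynomial corrections. For confining potentials they become explicit, with no radiality, doubling or monotonicity assumption. Under a mild gradient bound we determine the heat kernel up to a multiplicative constant, for all times and all points.
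\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $d\ge1$ and $\alpha\in(0,2)$. Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, with generator $\LL=-(-\Delta)^{\alpha/2}$ and L\'evy density $\nu(z)=C_{d,\alpha}|z|^{-d-\alpha}$. By \cite{BG}, its transition density satisfies
\[
q_t(x,y)=q_t(x-y)\asymp t\,(t^{1/\alpha}+|x-y|)^{-d-\alpha},
\]
where $\asymp$ means that the ratio lies between two positive constants.

Let $D\subset\R^d$ be a non-empty open set with exit time $\tau_D$, and let $V:D\to[0,\infty)$ be Borel and locally bounded. We study the kernel $p$ of the Feynman--Kac semigroup
\[
T_tf(x)=\Ee_x\Big[e^{-\int_0^tV(X_s)\,ds}f(X_t);\ t<\tau_D\Big]=\int p(t,x,y)f(y)\,dy.
\]
This kernel is symmetric, continuous on $(0,\infty)\times D\times D$, zero elsewhere, and bounded by $q_t(x,y)$. The associated Dirichlet form has core $C_c^\infty(D)$ and is given by
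\[
\EE(f,f)=\frac12\iint(f(u)-f(v))^2\nu(u-v)\,du\,dv+\int Vf^2;
\]
see \cite{DC,FOT} for background. We call $V$ \emph{confining} if $D=\R^d$ and $V(x)\to\infty$ as $|x|\to\infty$. In that case $\lambda_1>0$ denotes the lowest eigenvalue of $-\LL+V$, and $\phi_1$ its continuous positive ground state.

Chen, Kaleta and Wang \cite{CKW} estimated $p$ for all times when $V$ is confining and satisfies the following condition.

\medskip\noindent\textbf{Assumption (H).} {\it $1+V(x)\asymp g(|x|)$, where $g\ge1$ is non-decreasing and $g(2r)\le Cg(r)$.}\medskip

\noindent Let $t_0(s)$ solve $e^{-tg(s)}=t(1+s)^{-\alpha}$. For $t>C_0t_0(|x|\wedge|y|)$, their theorem also requires $t_0$ to be almost monotone. Outside the regime in which the ground state dominates, their two bounds have different constants in the exponent. The earlier estimates of Kaleta and Schilling \cite{KS} have the same loss. They cover many L\'evy operators, for large times and increasing radial profiles with $g(r+1)\le Cg(r)$. The ground state was estimated by Kaleta and Kulczycki \cite{KK}.

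Dirichlet heat kernel estimates are known for $C^{1,1}$ sets \cite{CKS}, for fat sets \cite{BGR}, for critical killing \cite{CKSV}, and for horn-shaped regions \cite{CKiW}. In the last case the usual factorization through survival probabilities fails. For arbitrary $D$ and $V$, Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW} recently found the exponential decay rate of $T_t1$, and announced the sharp polynomial correction in its upper bound. We know of no two-sided estimate of the kernel in that generality.

Our estimates use two quantities:
\[
w_t(x)=\frac1t\int_0^\infty e^{-s/t}T_s1(x)\,ds,\qquad
\Lambda_t(z)=t\,\lambda\big(B(z,t^{1/\alpha})\big).
\]
Here $\lambda(B)=\inf\{\EE(f,f):f\in C_c^\infty(D\cap B),\ \|f\|_2=1\}$, with $\inf\emptyset=\infty$. Thus $\Lambda_t$ is a rescaled local eigenvalue, bounded below by a positive constant depending only on $d,\alpha$. The function $w_t=(1+t(V-\LL))^{-1}1$ is a shifted landscape function, cf.\ \cite{FM,BFS}. Put
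\[
Q_t[F](x,y)=\int_{\R^d}q_t(x,z)F(z)q_t(z,y)\,dz.
\]
Integrands are taken to be zero where $\Lambda_t=\infty$ or $1/w_t=\infty$. We write $f\approx F(\theta)$ if $c_1F(\theta_1)\le f\le c_2F(\theta_2)$ for some positive constants $c_1,c_2,\theta_1,\theta_2$.

\begin{theorem}\label{th:main}
For all $D$ and $V$, all $t>0$ and all $x,y\in D$, the following estimates hold with constants depending only on $d$ and $\alpha$:
\begin{gather}
c\,Q_t\big[\Lambda_t^{-d/\alpha}e^{-\Lambda_t}\big](x,y)\le\frac{p(t,x,y)}{w_t(x)w_t(y)}\le C\,Q_t\big[\Lambda_t^{2+d/\alpha}e^{-\Lambda_t}\big](x,y),\label{main1}\\
p(t,x,y)\approx w_t(x)w_t(y)\,Q_t\big[e^{-\theta/w_t}\big](x,y).\label{main2}
\end{gather}
Neither power of $\Lambda_t$ in \eqref{main1} can be improved, even for $D=\R^d$ and $V(x)=|x|^2$.
\end{theorem}

To make these bounds explicit for confining potentials, we use one of two conditions. In both, $A\ge1$ and $0<\gamma<1/\alpha$ are constants.

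\medskip\noindent\textbf{Assumption (A).} {\it $(V(y)\vee1)^{-\gamma}\le A\big((V(x)\vee1)^{-\gamma}+|x-y|\big)$ for all $x,y$.}

\smallskip\noindent\textbf{Assumption (B).} {\it Outside some ball, $V$ is locally Lipschitz and}
\[
|\nabla V(x)|\le A\,V(x)^{1+\gamma}(\log|x|)^{-1-1/\alpha}\quad\text{a.e.}
\]

Condition (A) holds whenever $1+V(x)\asymp1+V(y)$ for $|x-y|\le1$, and in particular under (H). For confining $V$ it also follows from (B), because $(V\vee M)^{-\gamma}$ is then Lipschitz for large $M$. Condition (B) admits $\log^\beta(1+|x|)$, $|x|^\beta$ and $e^{|x|^\beta}$ for every $\beta>0$, iterated exponentials, and non-radial potentials such as $x_1^2+x_2^4$ in the plane. Set
\[
W=V\vee M,\qquad H(x)=\frac1{(1+V(x))(1+|x|)^{d+\alpha}},\qquad H_t(x)=\frac{q_t(x)}{1+tW(x)},
\]
and $P(t,x,y)=\I_{\{t>1\}}e^{-\lambda_1t}H(x)H(y)$.

\begin{theorem}\label{th:conf}
Let $V$ be confining and let $M$ be a sufficiently large constant. The following estimates hold for all $t>0$ and $x,y\in\R^d$.
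\begin{itemize}
\item[(1)] Under {\rm(A)},
\[
p(t,x,y)\approx\frac{Q_t[e^{-\theta tW}](x,y)}{(1+tW(x))(1+tW(y))}+P(t,x,y).
\]
\item[(2)] Under {\rm(H)} alone, for $|x|\le|y|$,
\[
p(t,x,y)\approx\frac{q_t(x,y)e^{-\theta tW(x)}}{1+tW(y)}+H_t(x)H_t(y)\int_{|z|<|x|/2}e^{-\theta tW(z)}\,dz+P(t,x,y).
\]
\item[(3)] Under {\rm(B)}, $p\asymp\Phi+P$, where, with $m=t\min\{W(x),W(y),W(z)\}$,
\[
\Phi(t,x,y)=\int_{\R^d}\frac{q_t(x,z)\,e^{-m}\,q_t(z,y)}{(1+tW(x)-m)(1+tW(y)-m)}\,dz.
\]
\end{itemize}
The constants $\theta_i$ in {\rm(1)} and {\rm(2)} do not depend on $M$, so one may arrange $\theta_iM>\lambda_1$.
\end{theorem}

Part (2) removes the monotonicity hypothesis from \cite[Theorem 1.1]{CKW}. Part (3) removes the loss in the exponent, which is new even for power potentials.

\begin{example}\label{ex}
{\it Let $V(x)=|x|^\beta$ with $\beta>0$, and let $|x|\le|y|$. For $0<t\le1$,
\[
p(t,x,y)\asymp\frac{q_t(x,y)\,e^{-t|x|^\beta}}{1+t(|y|^\beta-|x|^\beta)}+\I_{\{t|x|^\beta>1\}}\frac{t^{-d/\beta}}{(|x||y|)^{d+\alpha+\beta}}.
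\]
For $t>1$ we have the known estimate $p\asymp P$.}
\end{example}

Our last result concerns the Green function $G(x,y)=\int_0^\infty p(t,x,y)\,dt$.

\begin{theorem}\label{th:green}
For all $D$ and $V$, and all distinct $x,y\in D$, with constants depending only on $d$ and $\alpha$,
\[
G(x,y)\asymp\int_{|x-y|^\alpha}^\infty w_t(x)w_t(y)\,t^{-d/\alpha}\,dt,
\]
where both sides may be infinite. For confining $V$ satisfying {\rm(A)}, one may replace $w_t$ by $(1+t(1+V))^{-1}$, with constants depending on $V$.
\end{theorem}

We add some comments.
\begin{itemize}
\item[(1)] The hypothesis removed from \cite{CKW} is a real restriction. Let $V(x)=(\log|x|)^{1+\frac12\sin\log\log\log|x|}$ for large $|x|$. Then (H) and (B) hold, but $t_0(s)\asymp(\log s)/g(s)$ has lower limit $0$ and upper limit $\infty$.
\item[(2)] The gap in \eqref{main1} cannot be closed: no function $F$ gives $p\asymp w_t(x)w_t(y)Q_t[F(\Lambda_t)]$ with universal constants. Indeed, constant potentials would force $F(s)\asymp s^2e^{-s}$, contradicting the optimality of the powers. We obtain identical upper and lower bounds for confining potentials only under (B).
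\item[(3)] An integral of the type $Q_t[e^{-\theta tV}]$ appears for large times in \cite{KS}. Our tools are the non-local localization formula (cf.\ \cite{LY}), Meyer's decomposition of jumps \cite{Me}, Levi's parametrix, and Dynkin's formula for cut-off functions as used in \cite{BKK}. For $\alpha<d$ and $V=0$, Theorem \ref{th:green} is in substance a form of the uniform boundary Harnack principle of \cite{BKK}. The main new steps are Lemmas \ref{l:L2} and \ref{l:end}.
\end{itemize}

Section \ref{s2} collects preliminary estimates. Section \ref{s3} treats arbitrary potentials and Section \ref{s4} confining ones. Example \ref{ex} is verified in Section \ref{s5}, and the proofs of the theorems are completed in Section \ref{s6}.

\section{Preliminaries}\label{s2}

In Sections \ref{s2} and \ref{s3}, constants depend only on $d$ and $\alpha$. Replacing $(D,V)$ by $(t^{-1/\alpha}D,\,tV(t^{1/\alpha}\cdot))$ reduces estimates at time $t$ to estimates at time $1$. We write $w=w_1$ and $\Lambda=\Lambda_1$. The function $w_t$ is continuous on $D$, and $\Lambda_t$ is upper semicontinuous.

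Let $k(x)=(1+|x|^2)^{-(d+\alpha)/2}\asymp q_1(x)$ and $k_y=k(\cdot-y)$. We use without comment that
\[
k*k\le Ck,\qquad q_s*k\le Ck\quad(s\le1),\qquad k(x)\le C(1+|x-x'|)^{d+\alpha}k(x').
\]
Treating jumps smaller and larger than $1$ separately, we obtain for $f\in C^2$
\begin{equation}\label{Lk}
|f|+|D^2f|\le k_y\quad\Longrightarrow\quad|\LL f|\le Ck_y.
\end{equation}
Fix $\chi\in C_c^\infty(B(0,1/2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/4)$, and put $\chi_z=\chi(\cdot-z)$.

Let $S_t=T_t1$ and $I_t=\int_0^tS_s\,ds$. Since $S_t$ is non-increasing in $t$, so is $w_t$. Moreover $tw_t$ is non-decreasing, and
\begin{equation}\label{wI}
tS_t\le I_t\asymp tw_t.
\end{equation}
For $0\le f\in C_b^2(\R^d)$ and $x\in D$ we have
\begin{equation}\label{dynkin}
T_sf(x)\le f(x)+\int_0^sT_r|\LL f|(x)\,dr.
\end{equation}
To see this, apply Dynkin's formula to $e^{-\int_0^sV(X_r)dr}f(X_s)$ up to the exit time of a relatively compact open subset of $D$. Then drop the term $-Vf\le0$ and exhaust $D$.

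\begin{lemma}\label{l:rough}
For $x\in D$ and $0<s\le1$, we have $p(s,x,y)\le Cw(x)s^{-1}q_s(x,y)$. In particular,
\begin{equation}\label{rough}
p(s,x,y)\le Cw(x)k(x-y)\quad\text{if }|x-y|\ge1/8,\qquad\|p(s,x,\cdot)\|_2\le Cw(x)s^{-N},
\end{equation}
where $N=1+d/(2\alpha)$.
\end{lemma}

\begin{proof}
The function $f=(1-\chi_x)k_y$ vanishes at $x$. It satisfies $k_y\le f+Ck(x-y)$ and, by \eqref{Lk}, $|\LL f|\le Ck_y$. Hence \eqref{dynkin} gives
\[
T_sk_y(x)\le Ck(x-y)S_s(x)+C\int_0^sT_rk_y(x)\,dr.
\]
By Gronwall's inequality and \eqref{wI}, $T_{1/2}k_y(x)\le Cw(x)k(x-y)$. Since $p(1/2,\cdot,y)\le Ck_y$, it follows that $p(1,x,y)\le Cw(x)k(x-y)$. Scaling gives $p(s,x,y)\le Cw_s(x)q_s(x,y)$, and $w_s\le w/s$.
\end{proof}

For $t>0$ let $\kappa_t(z)=\frac12C_{d,\alpha}(t^{2/\alpha}+|z|^2)^{-(d+\alpha)/2}\le\nu(z)/2$, and let $K_tf=\I_D\,\kappa_t*(\I_Df)$. Write $X$ as the sum of a compound Poisson process with L\'evy density $\kappa_t$ and an independent symmetric L\'evy process. Let $T_s^{[t]}\le T_s$ be the symmetric semigroup obtained by additional killing at the first jump of the compound Poisson part. Put $T_s^0=T_s^{[1]}$ and $K=K_1$. The Markov property at that jump gives
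\begin{equation}\label{duh}
T_s=T_s^0+\int_0^sT_r^0KT_{s-r}\,dr=T_s^0+\int_0^sT_{s-r}KT_r^0\,dr.
\end{equation}
The first identity holds pointwise, and the second is its adjoint in $L^2$. Define
\[
\sigma_r(x)=T_r^0\chi_x(x),\qquad h_s(z)=\langle\I_{B(z,1)},T_s\I_{B(z,1)}\rangle.
\]

\begin{lemma}\label{l:low}
For $x\in D$ we have $\int_0^{1/3}\sigma_r(x)\,dr\ge cw(x)$. For almost all $(x,y)\in D\times D$,
\begin{equation}\label{low}
p(1,x,y)\ge c\int k(x-z)k(z-y)\int_0^{1/3}\!\!\int_0^{1/3}\sigma_r(x)\,h_{1-r-s}(z)\,\sigma_s(y)\,dr\,ds\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{dynkin} to $1-\chi_x$, and then use \eqref{duh}. This gives
\[
S_r(x)\le T_r\chi_x(x)+CI_r(x)\le\sigma_r(x)+C'I_r(x).
\]
Integrating over $(0,\delta)$ with $\delta=\frac13\wedge\frac1{2C'}$ yields $\int_0^\delta\sigma_r(x)\,dr\ge I_\delta(x)/2\ge cw(x)$.

The two identities in \eqref{duh} imply $T_1\ge\int_0^{1/3}\int_0^{1/3}T_r^0KT_{1-r-s}KT_s^0\,dr\,ds$ on non-negative functions. Since $\int\I_{B(z,1)}(u')\I_{B(z,1)}(v')\,dz\le C$, the kernel of $KT_sK$ at $(u,v)\in D\times D$ is at least $c\int k(u-z)h_s(z)k(z-v)\,dz$. Finally, $T_r^0k_z(x)\ge ck(x-z)\sigma_r(x)$.
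\end{proof}

\begin{lemma}\label{l:test}
Let $\lambda=\Lambda(z)<\infty$. Then $h_s(z)\ge c\lambda^{-d/\alpha}e^{-s\lambda}$. Moreover, $w\ge(2e(1+\lambda))^{-1}$ on a subset of $B(z,1)$ of measure at least $c\lambda^{-d/\alpha}$.
\end{lemma}

\begin{proof}
The semigroup of $(D\cap B(z,1),V)$ is compact and positivity preserving, with bounded kernels. So it has a principal eigenfunction $\phi\ge0$ with $\sup\phi=1$. This function satisfies $e^{-s\lambda}\phi\le T_s\phi\le q_s*\phi$. Let $E=\{\phi>1/(2e)\}$. Taking $s=1/\lambda$ gives $1\le\frac12+C\lambda^{d/\alpha}|E|$. The claims follow from $h_s(z)\ge e^{-s\lambda}\|\phi\|_2^2$ and $w\ge\phi/(1+\lambda)$.
\end{proof}

\section{Two-sided estimates for arbitrary potentials}\label{s3}

Put $\mu(z)=\lambda(B(z,1/2))$ and
\[
\Theta_s(x,y)=\int k(x-z)e^{-s\Lambda(z)}k(z-y)\,dz.
\]
By domain monotonicity, $\Lambda\le\mu(z)$ on $B(z,1/2)$. Therefore
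\begin{equation}\label{mu}
e^{-s\mu(z)}k(z-y)\le C\int_{B(z,1/2)}k(z-v)e^{-s\Lambda(v)}k(v-y)\,dv\le C\Theta_s(z,y).
\end{equation}
For $u$ in the form domain, expanding the squares gives the localization formula
\begin{equation}\label{ims}
\begin{gathered}
\EE(\chi_zu,\chi_zu)=\EE(u,\chi_z^2u)+\tfrac12\Gamma_z(u),\\
\Gamma_z(u)=\iint(\chi_z(v)-\chi_z(v'))^2u(v)u(v')\nu(v-v')\,dv\,dv'.
\end{gathered}
\end{equation}
The left side is at least $\mu(z)\|\chi_zu\|_2^2$, because $\chi_zu$ lies in the form closure of $C_c^\infty(D\cap B(z,1/2))$. Let $u_s=T_sf$ with $f\in L^2(D)$. Then $\frac d{ds}\|\chi_zu_s\|_2^2=-2\EE(u_s,\chi_z^2u_s)$, so for $0\le s_0<s$
\begin{equation}\label{energy}
\|\chi_zu_s\|_2^2\le e^{-2\mu(z)(s-s_0)}\|\chi_zu_{s_0}\|_2^2+\int_{s_0}^se^{-2\mu(z)(s-r)}\Gamma_z(u_r)\,dr.
\end{equation}
If $\mu(z)=\infty$, then $\chi_zu_s=0$ and there is nothing to estimate.

\begin{lemma}\label{l:L2}
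Let $f,f'\ge0$ satisfy $\|\chi_zf\|_2\le k(z-y)$ and $\|\chi_zf'\|_2\le k(z-x)$ for all $z$. Then $\langle f',T_sf\rangle\le C\Theta_s(x,y)$ for $0<s\le1$.
\end{lemma}

\begin{proof}
We first show that, for $u\ge0$,
\begin{equation}\label{gamma}
\Gamma_z(u)\le Cn^2,\qquad\text{where }n=\int k(z-v)\|\chi_vu\|_2\,dv.
\end{equation}
Since $u=c\int\chi_vu\,dv$, both $\|u\|_{L^2(B(z,1))}$ and $\int k_zu$ are at most $Cn$. Pairs $v,v'\in B(z,1)$ contribute at most $C\|u\|_{L^2(B(z,1))}^2$ to $\Gamma_z(u)$, because $2u(v)u(v')\le u(v)^2+u(v')^2$ and $\chi$ is Lipschitz. Any other contributing pair has one point in $B(z,1/2)$ and one outside $B(z,1)$. Such pairs give at most $C\|u\|_{L^1(B(z,1/2))}\int k_zu$. This proves \eqref{gamma}.

Now let $u_s=T_sf$ and $b(s)=\sup_z\|\chi_zu_s\|_2/\Theta_s(z,y)$. This function is bounded on $(0,1]$, a priori by a constant depending on $D,V,y$. Indeed, $u_s\le q_s*f$ gives $\|\chi_zu_s\|_2\le Ck(z-y)$, and $\Lambda$ is bounded on some ball.

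By \eqref{gamma} and $k*k\le Ck$, we have $\Gamma_z(u_r)\le Cb(r)^2\Theta_r(z,y)^2$. The inequality $e^{-(s-r)\mu}e^{-r\Lambda}\le e^{-s\Lambda}+e^{-s\mu}$ and \eqref{mu} give
\[
e^{-(s-r)\mu(z)}\Theta_r(z,y)\le\Theta_s(z,y)+Ce^{-s\mu(z)}k(z-y)\le C\Theta_s(z,y).
\]
Hence \eqref{energy} with $s_0=0$, together with \eqref{mu}, yields $b(s)^2\le C+C\int_0^sb(r)^2\,dr$. By Gronwall's inequality, $b\le C$ with a universal constant. Finally,
\[
\langle f',u_s\rangle=c\int\langle\chi_zf',\chi_zu_s\rangle\,dz\le C\int k(x-z)\Theta_s(z,y)\,dz\le C\Theta_s(x,y).\qedhere
\]
\end{proof}

To pass from $L^2$ to pointwise bounds, we run the semigroup for a short time adapted to the starting point.

\begin{lemma}\label{l:end}
For $x\in D$ let $\varepsilon_x=\frac13\wedge\frac{N\log(1+\mu(x))}{\mu(x)}$. Then
\[
\|\chi_z\,p(\varepsilon_x,x,\cdot)\|_2\le Cw(x)k(z-x)\quad\text{for all }z,
\]
and $e^{\varepsilon_xm}\le(1+m)^N$ for $0\le m\le\mu(x)$.
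\end{lemma}

\begin{proof}
The second claim holds because $\log(1+m)/m$ is decreasing. For the first, write $\mu=\mu(x)$, $\varepsilon=\varepsilon_x$ and $u_s=p(s,x,\cdot)$. If $\mu$ is below a fixed constant, then $\varepsilon\ge c$ and Lemma \ref{l:rough} applies directly. So we may assume that $1/\mu<\varepsilon=N\log(1+\mu)/\mu$.

By \eqref{rough}, it suffices to show that $\|\chi_xu_\varepsilon\|_2\le Cw(x)$. Split $u_s=u'+u''$, where $u'=u_s\I_{B(x,1/8)}$. Then $\|u'\|_1\le S_s(x)$ and $u''\le Cw(x)k_x$. As $\chi_x=1$ on $B(x,1/4)$, we have $\Gamma_x(u')=0$, and the mixed terms involve only $|v-v'|\ge1/8$. Thus
\[
\Gamma_x(u_s)\le Cw(x)S_s(x)+Cw(x)^2,\qquad\int_0^1\Gamma_x(u_s)\,ds\le Cw(x)^2.
\]
Now \eqref{energy} with $s_0=1/\mu$, together with \eqref{rough}, gives
\[
\|\chi_xu_\varepsilon\|_2^2\le Ce^{-2\mu\varepsilon}\mu^{2N}w(x)^2+Cw(x)^2\le Cw(x)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:main}
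The estimate \eqref{main1} holds.
\end{proposition}

\begin{proof}
Let $t=1$. Lemmas \ref{l:low} and \ref{l:test} give the lower bound almost everywhere, and both sides are continuous on $D\times D$.

For the upper bound, assume $\mu(x)\le\mu(y)$ and put $s=1-\varepsilon_x-\varepsilon_y$. By Lemmas \ref{l:L2} and \ref{l:end},
\[
p(1,x,y)=\langle p(\varepsilon_x,x,\cdot),T_s\,p(\varepsilon_y,y,\cdot)\rangle\le Cw(x)w(y)\Theta_s(x,y).
\]
The set $\{\Lambda>\mu(x)\}$ contributes at most $Ce^{-s\mu(x)}k(x-y)$ to $\Theta_s(x,y)$. By \eqref{mu}, this is dominated by the contribution of $B(x,1/2)\subset\{\Lambda\le\mu(x)\}$. On $\{\Lambda\le\mu(x)\}$, Lemma \ref{l:end} gives
\[
e^{-s\Lambda}\le(1+\Lambda)^{2N}e^{-\Lambda}\le C\Lambda^{2+d/\alpha}e^{-\Lambda}.\qedhere
\]
\end{proof}

The last assertion of the next lemma is a local version of the familiar comparison between the torsion function and the principal eigenvalue, cf.\ \cite{GS}.

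\begin{lemma}\label{l:I}
Let $x\in D$ and $\eta_r(x)=\int q_r(x,z)e^{-\Lambda_r(z)/2}\,dz$. For $0<s<t$,
\begin{equation}\label{growth}
I_t(x)\le I_s(x)\exp\Big(C\int_s^t\eta_r(x)\,\frac{dr}r\Big).
\end{equation}
Moreover, $w(x)\le C/\Lambda(x)$.
\end{lemma}

\begin{proof}
Integrate the upper bound in \eqref{main1} over $y$, using $w_r(y)\le1$. This gives $S_r\le Cw_r\eta_r\le CI_r\eta_r/r$. Since $\partial_rI_r=S_r$, \eqref{growth} follows.

For the last claim we may assume $\lambda=\Lambda(x)>1$. If $r^{1/\alpha}\le1/2$ and $|z-x|\le1/2$, then $\Lambda_r(z)\ge r\lambda$. So $\eta_r(x)\le e^{-r\lambda/2}+Cr$ for $r\le1$. Apply \eqref{growth} with $s=1/\lambda$ and $t=1$, and use $I_s\le s$.
\end{proof}

\section{Two-sided estimates for confining potentials}\label{s4}

In this section $V$ is confining, $M\ge1$ and $W=V\vee M$. Objects built from $W$ in place of $V$ carry the superscript $W$. Unless stated otherwise, constants may depend on $V$ and $M$.

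\subsection{Estimates under Assumption (A)}

\begin{lemma}\label{l:w}
Under {\rm(A)}, $w_t^W\asymp(1+tW)^{-1}$ with constants independent of $M$. Also, $w_t\asymp(1+t(1+V))^{-1}$.
\end{lemma}

\begin{proof}
The potential $W$ satisfies (A) with the same $A$ and $\gamma$. Exchanging $x$ and $y$ in (A) shows that $W\le CW(x)$ on $B(x,W(x)^{-\gamma}/(2A))$. Since $W(x)^{-\gamma}\ge W(x)^{-1/\alpha}$, we get $S_s^W(x)\ge c$ for $s\le1/W(x)$. This gives the lower bound for $w_t^W$.

For the upper bound it suffices to show that $I_t^W(x)\le C/W(x)$ for all $t$. We have $\Lambda_r^W(z)\ge r\inf_{B(z,r^{1/\alpha})}W$. With $\delta=\alpha\gamma/2<1/2$, condition (A) therefore gives
\[
\Lambda_r^W(z)^{-\delta}\le Cr^{-\delta}\big(W(x)^{-\delta}+|x-z|^{\alpha/2}+r^{1/2}\big).
\]
Hence $\eta_r^W(x)\le C(rW(x))^{-\delta}+Cr^{1/2-\delta}$. Also $\eta_r^W\le e^{-r/2}$. So $\int_{1/W(x)}^\infty\eta_r^W(x)\,dr/r\le C$, and \eqref{growth} applies with $s=1/W(x)$.

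Finally, $I_t\asymp I_t^W$ for $t\le1$, because $0\le W-V\le M$. For $t>1$, \eqref{growth} and $\Lambda_r\ge r\lambda_1$ give $I_t\asymp I_1$.
\end{proof}

The ground state estimate below is essentially that of \cite{KK}; we include a short proof.

\begin{proposition}\label{p:red}
For every confining $V$ we have $\phi_1\asymp wk$ and
\[
p(t,x,y)\asymp p^W(t,x,y)+\I_{\{t>1\}}e^{-\lambda_1t}\phi_1(x)\phi_1(y).
\]
Under {\rm(A)}, therefore, $\phi_1\asymp H$ and $p\asymp p^W+P$.
\end{proposition}

\begin{proof}
Restricting the integral in \eqref{main1} to $B(0,1)$ gives
\begin{equation}\label{one}
p(1,x,y)\ge c\,w(x)k(x)\,w(y)k(y).
\end{equation}
Since $\phi_1=e^{\lambda_1}T_1\phi_1$, we get $\phi_1\ge cwk$.

Next let $f=k*\phi_1$, a bounded function, and $F=e^{-\Lambda/2}$, which vanishes at infinity. By \eqref{main1}, $\phi_1\le Cw\cdot k*(Ff)$. So for every $\epsilon>0$,
\[
f\le Ck*(Ff)\le C_\epsilon k+\epsilon\,k*f.
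\]
Iterating this with $\epsilon$ small gives $f\le Ck$, and hence $\phi_1\le Cwk$.

For $t\le1$ we have $p\asymp p^W$. For $t>1$, the lower bound follows from $p\ge p^W$, \eqref{one} and the semigroup property. For the upper bound put $Y=W-V$, a bounded non-negative function with bounded support. Duhamel's formula reads
\begin{equation}\label{duhW}
p(t,x,y)=p^W(t,x,y)+\int_0^t\!\!\int p^W(s,x,u)Y(u)p(t-s,u,y)\,du\,ds.
\end{equation}
Integrating against $\phi_1(y)$ gives $\int_0^te^{\lambda_1s}T_s^W(Y\phi_1)\,ds\le\phi_1$.

For $u\in\operatorname{supp}Y$, Lemma \ref{l:rough} gives $p(1/2,u,\cdot)\le Cwk\le C\phi_1$. Consequently
\begin{equation}\label{near}
p(s,u,y)\le Ce^{-\lambda_1s}\phi_1(u)\phi_1(y),\qquad s\ge1/2,\ u\in\operatorname{supp}Y.
\end{equation}
For $s\le t-1/2$ in \eqref{duhW}, apply \eqref{near} to $p(t-s,u,y)$ and use the bound following \eqref{duhW}. For $s>t-1/2$, apply \eqref{near} to $p^W(s,x,u)\le p(s,u,x)$ and use $T_{t-s}\phi_1=e^{-\lambda_1(t-s)}\phi_1$. Each part is at most $Ce^{-\lambda_1t}\phi_1(x)\phi_1(y)$.
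\end{proof}

\subsection{Estimates under Assumption (B)}

Fix $t>0$. Put $a(u)=tW(u)$, and let $a_*(u)$ and $a^*(u)$ be the infimum and supremum of $a$ over $B(u,t^{1/\alpha})$. The next lemma needs no regularity of $W$.

\begin{lemma}\label{l:fine}
With $m_*=\min\{a_*(x),a_*(y),a_*(z)\}$,
\[
p^W(t,x,y)\le C\int q_t(x,z)q_t(z,y)\,e^{-m_*}\prod_{u\in\{x,y\}}\frac{(1+a_*(u))\,w_t^W(u)}{1+a_*(u)-m_*}\,dz,
\]
where the product has one factor for each endpoint and $C=C(d,\alpha)$.
\end{lemma}

\begin{proof}
Scale to $t=1$. In this proof we drop the superscript $W$ and write $a=a_*(x)$.

For $|z|\ge1/4$ and $r\le1$, the quantities $q_r$, $|\nabla q_r|$, $|D^2q_r|$ and $|\partial_rq_r|$ at $z$ are at most $Ck(z)$. This follows from scaling and the identity $\nabla q_r(z)=-2\pi z\,q_r^{(d+2)}(|z|)$, where $q_r^{(d+2)}$ is the radial profile of the stable density in $\R^{d+2}$ \cite[proof of Lemma 5]{BJ}.

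Let $v\in B(x,1/2)$ and $\psi_r=\chi_vq_r(v,\cdot)$. Then $(\partial_r-\LL)\psi_r=-(\partial_r-\LL)\big((1-\chi_v)q_r(v,\cdot)\big)$, which is bounded in modulus by $Ck_x$, by \eqref{Lk}. The function $\psi_r\in C_c^\infty$ lies in the domain of the generator, and $W\ge a$ on its support. Thus, for $0<r<s\le1$,
\[
\frac d{dr}\big(e^{-ar}T_{s-r}\psi_r\big)=e^{-ar}T_{s-r}(\partial_r-\LL+W-a)\psi_r\ge-Ce^{-ar}T_{s-r}k_x.
\]
Integrating over $r\in(0,s)$, we obtain
\begin{equation}\label{param}
p(s,v,\cdot)\le e^{-as}q_s(v,\cdot)+C\int_0^se^{-ar}T_{s-r}k_x\,dr.
\end{equation}

Take $\varepsilon=1/(6(1+a))$ and $s=1/3-\varepsilon$, and write $p(1/3,x,\cdot)=\int p(\varepsilon,x,v)p(s,v,\cdot)\,dv$. On $B(x,1/2)$ use \eqref{param} and $S_\varepsilon(x)\le C(1+a)w(x)$, which follows from \eqref{wI}. Outside this ball use \eqref{rough}. The result is $p(1/3,x,\cdot)\le\int T_{1/3-r}k_x\,\pi_x(dr)$, where
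\[
\pi_x(dr)=Cw(x)\Big[\delta_\varepsilon(dr)+(1+a)\big(e^{-a/3}\delta_{1/3}(dr)+e^{-ar}\I_{[0,1/3]}(r)\,dr\big)\Big].
\]
For $0\le m\le a$ we have $\int e^{mr}\pi_x(dr)\le C(1+a)w(x)/(1+a-m)$. The same construction applies at $y$. By Lemma \ref{l:L2},
\[
p(1,x,y)\le\iint\langle k_x,T_{1-r-s}k_y\rangle\,\pi_x(dr)\pi_y(ds)\le C\iint\Theta_{1-r-s}(x,y)\,\pi_x(dr)\pi_y(ds).
\]
It remains to use $\Lambda(z)\ge a_*(z)\ge m_*$.
\end{proof}

From now on assume (B). Put $\ell(u)=\log(e+|u|)$. Choose $M>8\lambda_1$ so large that $W$ is locally Lipschitz on $\R^d$; then $|\nabla W^{-\gamma}|\le C\ell^{-1-1/\alpha}$ a.e. Let $\rho(u)=2+|u|+1/t$ and fix a constant $L$. Call $u$ \emph{good} if $a_*(u)<L\log\rho(u)$, and \emph{bad} otherwise.

\begin{lemma}\label{l:good}
If $u$ is good, then $a^*(u)-a_*(u)\le C$, where $C$ depends on $L$ but not on $t$ or $u$.
\end{lemma}

\begin{proof}
Write $a_*=a_*(u)=tW_*$ and $a^*=a^*(u)$. Since $t\le a_*$, we have $t\le C\ell(u)$. Hence $\ell\asymp\ell(u)$ on $B(u,t^{1/\alpha})$. Either $a_*\le1$ or $1/t<W_*$, and in both cases $1+a_*\le C\ell(u)\log(e+W_*)$.

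Let $\delta=1-(a_*/a^*)^\gamma$. The gradient bound gives $\delta\le CW_*^\gamma t^{1/\alpha}\ell(u)^{-1-1/\alpha}$. Therefore
\[
(1+a_*)\delta\le CW_*^{\gamma-1/\alpha}\log^{1+1/\alpha}(e+W_*).
\]
The right side is bounded, and it tends to $0$ as $W_*\to\infty$. If $\delta\le1/2$, then $a^*-a_*\le Ca_*\delta\le C$. If $\delta>1/2$, then $W_*\le C$, so $B(u,t^{1/\alpha})$ meets a fixed bounded set. As $t\le C\ell(u)$, both $|u|$ and $t$ are then bounded, and so is $a^*$.
\end{proof}

\begin{proposition}\label{p:exact}
Under {\rm(B)}, $p^W+P\asymp\Phi+P$.
\end{proposition}

\begin{proof}
Put $\omega(u)=e^{-Mt/8}\rho(u)^{-L/8}$. Since $a_*\ge Mt$, every bad $u$ satisfies $e^{-a_*(u)/4}\le\omega(u)$. Define the remainder
\[
R=\frac1{(1+a(x))(1+a(y))}\int q_t(x,z)q_t(z,y)\big(\omega(x)+\omega(y)+\omega(z)\big)\,dz.
\]
We repeatedly use Lemma \ref{l:w} and the inequality $(1+b)/(1+b-m)\le1+m$ for $0\le m\le b$.

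\smallskip\noindent\textbf{Step 1:} $p^W\le C(\Phi+R)$. Consider the integrand in Lemma \ref{l:fine}. Suppose that some bad $u\in\{x,y,z\}$ has $a_*(u)\le2m_*$. Then $(1+m_*)^2e^{-m_*}\le Ce^{-m_*/2}\le C\omega(u)$, so these $z$ contribute at most $CR$.

For any other $z$, the minimum $m_*$ is attained at a good point, so $m_*\le m\le m_*+C$. The factor belonging to a good endpoint $u$ is at most $C/(1+a(u)-m)$, by Lemma \ref{l:good}. A bad endpoint $u$ has $a_*(u)>2m_*$, so its factor is at most $2w_t^W(u)\le C/(1+a(u)-m)$. These $z$ contribute at most $C\Phi$.

\smallskip\noindent\textbf{Step 2:} $\Phi\le C(p^W+R)$ for almost all $(x,y)$. Assume $a(x)\le a(y)$. Call $z$ \emph{exceptional} if some bad $u\in\{x,y,z\}$ has $a(u)\le2m$. As in Step 1, exceptional $z$ contribute at most $CR$ to $\Phi$.

We now apply \eqref{low} to $W$, after scaling to $t=1$. If $z$ is not exceptional, then
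\begin{equation}\label{ends}
\int_0^{1/3}e^{mr}\sigma_r(u)\,dr\ge\frac c{1+a(u)-m},\qquad u=x,y.
\end{equation}
For good $u$ this follows from Lemma \ref{l:good} and the bound $\sigma_r(u)\ge ce^{-ra^*(u)}$. That bound holds for $r$ below a fixed constant, by keeping the process in $B(u,1/4)$. For bad $u$ we have $a(u)>2m$, and \eqref{ends} follows from the first claim of Lemma \ref{l:low}. Keeping the process in $B(z,1/2)$ also gives $h_s(z)\ge c\exp(-s\sup_{B(z,1/2)}a)$ for $s\le1$.

A non-exceptional $z$ with $a(z)<a(x)$ is good, so $h_s(z)\ge ce^{-sm}$. By \eqref{low} and \eqref{ends}, such $z$ contribute at most $Cp^W$ to $\Phi$.

Suppose finally that there is a non-exceptional $z$ with $a(z)\ge a(x)$. Then $x$ is good, and \eqref{ends} holds with $m=a(x)$. Also $h_s\ge ce^{-sa(x)}$ on $B(x,1/2)$. Integrating over this ball in \eqref{low} and scaling back, we get
\[
p^W(t,x,y)\ge c\,\frac{q_t(x,y)e^{-a(x)}}{1+a(y)-a(x)}.
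\]
This dominates the contribution of the whole set $\{z:a(z)\ge a(x)\}$ to $\Phi$.

\smallskip\noindent\textbf{Step 3:} the remainder. With $n=(d+\alpha)(1+1/\alpha)$ we have $q_t(u,v)\le C\rho(u)^nq_t(v)$. Taking $v=u$ gives $1\le Ct^{d/\alpha}\rho(u)^nq_t(u)$. Choose $L=8(2n+d+d/\alpha)$. Then
\[
\int\rho(z)^{2n-L/8}\,dz\le Ct^{d/\alpha},\qquad q_{2t}(x,y)\le Ct^{d/\alpha}\big(\rho(x)\wedge\rho(y)\big)^{2n}q_t(x)q_t(y).
\]
Consequently $R\le Ct^{d/\alpha}e^{-Mt/8}H_t(x)H_t(y)$.

For $t>1$ we have $H_t\le CH$, and $M>8\lambda_1$, so $R\le CP$. For $t\le1$, restrict the integrals in $\Phi$ and in \eqref{main1} to $B(0,t^{1/\alpha})$. This shows that $\Phi$ and $p^W$ are both at least $ct^{d/\alpha}H_t(x)H_t(y)$, and hence at least $cR$.

The three steps prove the claim for almost all $(x,y)$. It extends to all $(x,y)$ because $p^W$, $\Phi$ and $k/W\asymp H$ are continuous.
\end{proof}

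\section{Justification of Example \ref{ex}}\label{s5}

By Propositions \ref{p:red} and \ref{p:exact}, $p\asymp\Phi$ for $t\le1$. Since $0\le t(W-V)\le M$, we may replace $W$ by $V$ in $\Phi$. Put
\[
a=t|x|^\beta\le b=t|y|^\beta,\qquad m=a\wedge t|z|^\beta,\qquad J=\frac{e^{-m}}{(1+a-m)(1+b-m)}.
\]
We always have $J\ge ce^{-a}/(1+b-a)$, and the two sides are comparable when $m\ge a-1$. This gives the first term of the estimate and settles the case $a\le1$.

Let $a>1$. The ball $\{|z|\le t^{-1/\beta}/2\}$ contributes at least $ct^{2-d/\beta}(ab)^{-1}(|x||y|)^{-d-\alpha}$ to $\Phi$, which is the second term.

Conversely, suppose that $m<a-1$. Then $|z|\le(1-c/a)|x|$, and either $|z|\le|x|/2$ or $a\le2^\beta m$. In both cases $|u-z|\ge c|u|/(1+m)$ for $u=x,y$. Hence
\[
q_t(x,z)\,J\,q_t(z,y)\le\frac{Ct^2(1+m)^{2d+2\alpha+2}e^{-m}}{ab\,(|x||y|)^{d+\alpha}}\le\frac{Ce^{-t|z|^\beta/2}}{(|x||y|)^{d+\alpha+\beta}}.
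\]
Integrating in $z$ completes the case $t\le1$.

At $t=1$ the estimate just proved gives $p(1,x,y)\le CH(x)H(y)$. Together with \eqref{one}, $\phi_1\asymp H$ and the semigroup property, this gives $p\asymp P$ for $t>1$.

\section{Proofs of main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{th:main}]
The estimate \eqref{main1} is Proposition \ref{p:main}. For \eqref{main2}, let $t=1$. By Lemma \ref{l:I}, if $\theta_1$ is large then $e^{-\theta_1/w}\le e^{-2\Lambda}\le C\Lambda^{-d/\alpha}e^{-\Lambda}$. This gives the lower bound. By Lemma \ref{l:test}, with $\theta_2=1/(8e)$,
\[
\int_{B(z,1)}e^{-\theta_2/w(v)}\,dv\ge c\Lambda(z)^{-d/\alpha}e^{-\Lambda(z)/4}\ge c\Lambda(z)^{2+d/\alpha}e^{-\Lambda(z)}.
\]
Inserting this in \eqref{main1} and using Fubini's theorem gives the upper bound.

For optimality, let $V(x)=|x|^2$ and $t\to\infty$. We know that $p\asymp P$, that $w_t\asymp(t(1+V))^{-1}$, and that $\Lambda_t\ge t\lambda_1$. An upper bound with $\Lambda_t^\zeta$ in place of $\Lambda_t^{2+d/\alpha}$, evaluated at $x=y=0$, gives $e^{-\lambda_1t}\le Ct^{\zeta-2-d/\alpha}e^{-\lambda_1t}$. So $\zeta\ge2+d/\alpha$.

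Next apply \eqref{ims} to $\phi_1$, with the cut-off $\psi=\chi(t^{-1/\alpha}\cdot)$. This gives $\EE(\psi\phi_1,\psi\phi_1)\le\lambda_1\|\psi\phi_1\|_2^2+C/t$. Therefore $\Lambda_t(z)\le t\lambda_1+C$ for $|z|\le t^{1/\alpha}/2$. For such $z$ and for $|x|=t^{1/\alpha}$ we have $w_t(x)q_t(x,z)\asymp H(x)$. A lower bound with $\Lambda_t^\zeta$ in place of $\Lambda_t^{-d/\alpha}$, evaluated at $y=x$, thus gives $t^{\zeta+d/\alpha}\le C$. So $\zeta\le-d/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conf}]
For (1), apply \eqref{main2} to $W$ and use Lemma \ref{l:w} and Proposition \ref{p:red}. Part (3) follows from Propositions \ref{p:red} and \ref{p:exact}.

For (2), split the integral in (1). If $|z|<|x|/2$, then $q_t(x,z)\asymp q_t(x)$ and $q_t(z,y)\asymp q_t(y)$, which gives the second term. If $|z|\ge|x|/2$, then $W(z)\ge cW(x)$ by (H), so this region is bounded above by the first term. Finally, restricting the integral to $B(x,t^{1/\alpha}\wedge1)$ gives
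\[
\frac{Q_t[e^{-\theta tW}](x,y)}{1+tW(x)}\ge c\,\frac{1\wedge t^{-d/\alpha}}{1+tW(x)}\,q_t(x,y)e^{-C\theta tW(x)}\ge c\,q_t(x,y)e^{-C'tW(x)}.
\]
None of the constants in these exponents depends on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:green}]
Denote the integral in the statement by $G_0(x,y)$. For the upper bound, scale to $|x-y|=1$. For $t\ge1$, \eqref{main2} gives $p(t,x,y)\le Cw_t(x)w_t(y)t^{-d/\alpha}$. Every point is at distance at least $1/2$ from $x$ or from $y$. So for $t<1$, the Chapman--Kolmogorov equation and \eqref{rough} give
\[
p(t,x,y)\le Cw(x)S_{t/2}(y)+Cw(y)S_{t/2}(x).
\]
The integral of this over $(0,1)$ is at most $Cw(x)w(y)\le CG_0(x,y)$.

For the lower bound let $G^{[t]}=\int_0^\infty T_s^{[t]}\,ds\le G$. Since $\kappa_t\ge\kappa_{2t}$, the argument for \eqref{duh} gives $G^{[2t]}\ge G^{[t]}+G^{[t]}(K_t-K_{2t})G^{[t]}$. Hence
\[
G\ge\sum_{t\in2^{\mathds Z}}G^{[t]}(K_t-K_{2t})G^{[t]}.
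\]
By Lemma \ref{l:low} and scaling, $G^{[t]}\I_{B(x,t^{1/\alpha}/2)}(x)\ge ctw_t(x)$. Moreover, $\kappa_t-\kappa_{2t}\ge ct^{-1-d/\alpha}$ on $B(0,2t^{1/\alpha})$. So for almost all $(x,y)$,
\[
G(x,y)\ge c\sum_{t\in2^{\mathds Z},\ t\ge|x-y|^\alpha}t^{1-d/\alpha}w_t(x)w_t(y)\ge cG_0(x,y).
\]
For arbitrary $x,y\in D$ we then have
\[
G(x,y)\ge\iint p(\varepsilon,x,u)G(u,v)p(\varepsilon,v,y)\,du\,dv\ge c\iint p(\varepsilon,x,u)G_0(u,v)p(\varepsilon,v,y)\,du\,dv.
\]
Let $\varepsilon\to0$ and use that $G_0$ is lower semicontinuous on $D\times D$, by Fatou's lemma. The last assertion of the theorem follows from Lemma \ref{l:w}.
\end{proof}

\end{document}
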